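\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kr}{h^{Kr}}
\newcommand{\Pa}{h^{Pa}}

\begin{document}

\title{Existence of the Pinsker factor and non-equality of Krengel and Parry entropy for transformations preserving an infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that the Krengel entropy of a conservative transformation preserving an infinite measure is subadditive under joins of $\sigma$-finite factors. Hence a transformation with some factor of zero entropy has a largest such factor. This answers a question of Aaronson and Park, previously settled only under additional assumptions on return times or on the Poisson suspension. We also show that Krengel entropy and Parry entropy can differ, which decides a problem left open by Parry's work of 1969. In fact, they can take any two values allowed by Parry's inequality.
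\end{abstract}

\section{Introduction}

The Kolmogorov-Sinai entropy has several extensions to transformations preserving an infinite measure. In 1967, Krengel defined an entropy by means of first return maps to sets of finite measure \cite{Krengel}. Two years later, Parry defined one by measuring how much information a decreasing sequence of $\sigma$-algebras can lose in one step \cite{Parry}. A third notion, due to Roy, is the \textit{Poisson entropy}, which is the entropy of the Poisson suspension. All three agree for \textit{quasi-finite} transformations, those with a return time of finite Shannon entropy \cite{Parry,JMRR}. Two basic questions have remained open outside this class.

The first is whether there is a \textit{Pinsker factor}, that is, a largest factor of zero Krengel entropy. Aaronson and Park raised this question and gave a positive answer when the logarithm of some return time is integrable \cite{AP}. Janvresse, Meyerovitch, Roy and de la Rue did so for quasi-finite transformations and for transformations that also have a factor of zero Poisson entropy \cite{JMRR}. Roy solved the analogous problem for the Poisson entropy in general \cite{Roy}. This does not decide the original question, because zero Krengel entropy does not imply zero Poisson entropy \cite{JR}.

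The second question is whether the entropies of Krengel and Parry always coincide. It goes back to \cite{Parry} and is stated as open in the last section of \cite{JR}.

In this paper, we answer the first question positively and the second negatively. The positive result rests on an idea from the theory of permutation entropy. Gutjahr and Keller \cite{GK} bound a difference of two entropies by counting the orderings that are compatible with given symbolic data, and then make this bound negligible with Rokhlin towers. We apply that scheme to the order in which an orbit visits two sets.

\subsection{Basic definitions}

By a \textit{system} $(X,\B,\mu,T)$ we mean an invertible, conservative, measure-preserving map $T$ of a standard $\sigma$-finite measure space that has no invariant set of finite positive measure. For ergodic $T$, the last condition says that $\mu(X)=\infty$. Sets and $\sigma$-algebras are identified modulo null sets. A $\sigma$-algebra $\F\subseteq\B$ is called \textit{$\sigma$-finite} if $\mu|_\F$ is $\sigma$-finite, and a \textit{factor} if in addition $T^{-1}\F=\F$.

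For $0<\mu(A)<\infty$ and $x\in A$, let $r_A(x):=\min\{n\geq1\mid T^nx\in A\}$ and $T_Ax:=T^{r_A(x)}x$. Shannon entropies $H_A(\cdot)$ and entropy rates $h(T_A,\cdot)$ refer to the normalized restriction of $\mu$ to $A$.

\begin{defi}[Krengel entropy]
A \textit{labelled set} $(A,\xi)$ consists of a set with $0<\mu(A)<\infty$ and a measurable function $\xi$ on $A$ with finitely many values. Put
\[ e(A,\xi):=\mu(A)\,h(T_A,\xi). \]
The \textit{Krengel entropy} $\Kr(T,\F)$ of a factor $\F$ is the supremum of $e(A,\xi)$ over all $\F$-measurable labelled sets, and $\Kr(T):=\Kr(T,\B)$. A \textit{Pinsker factor} is a factor of zero Krengel entropy that contains every other such factor.
\end{defi}

For ergodic $T$, one has $\Kr(T)=\mu(A)h(T_A)$ whenever $0<\mu(A)<\infty$ \cite{Krengel}.

\begin{defi}[Parry entropy]
For $\sigma$-finite $\sigma$-algebras $\C'\subseteq\C$, let
\[ H(\C\mid\C'):=\sum_i\mu(X_i)\,H_{X_i}(\C\mid\C'), \]
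where $\{X_i\}$ is any partition of $X$ into sets of $\C'$ of finite positive measure. The \textit{Parry entropy} is
\[ \Pa(T):=\sup\{H(\C\mid T^{-1}\C)\mid \C\text{ is $\sigma$-finite and }T^{-1}\C\subseteq\C\}. \]
\end{defi}

\paragraph{Remarks}
\begin{enumerate}
\item Every factor of a system, realized on a standard space, is aperiodic. Otherwise there would be a set of finite positive measure consisting of points of one period, and the union of its iterates would be an invariant set of finite measure.
\item An invertible measure-preserving map of a standard space that has a system $\G$ as a factor is itself a system. Indeed, almost all points of a set $G\in\G$ of finite measure return to $G$, and Poincar\'e's recurrence theorem for the return maps gives conservativity. If $E$ were invariant with $0<\mu(E)<\infty$, the same would be true of $\{\mathbb E(1_E\mid\G)>c\}\in\G$ for small $c>0$.
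\end{enumerate}

\subsection{The main results}

The inequality $\Pa(T)\leq\Kr(T)$ always holds \cite{Parry,JMRR}. An ergodic system is quasi-finite if $H_A(r_A)<\infty$ for some set $A$ of finite positive measure. For such systems, both of our questions have been answered:

\begin{thm}[\cite{Parry,JMRR}]\label{thm:known}
Let $(X,\B,\mu,T)$ be an ergodic quasi-finite system. Then $\Pa(T)=\Kr(T)$. If there is a factor of zero Krengel entropy, then there is a Pinsker factor.
\end{thm}

For a probability measure, the Pinsker factor exists because the entropy of a join is at most the sum of the entropies. For an infinite measure, two factors need not have any set of finite positive measure in common. Each of them then computes its entropy with its own return map, and neither describes how the two sequences of returns are interleaved.

\begin{ex}\label{ex:JR}
Janvresse and de la Rue constructed an ergodic system $(X_0,\B_0,\mu_0,T_0)$ with zero Krengel entropy and positive Poisson entropy \cite{JR}. It is not quasi-finite. Take any $T_0\times T_0$-invariant measure whose two marginals equal $\mu_0$. The resulting system is generated by two factors of zero Krengel entropy. Both have positive Poisson entropy, so passing to the Poisson suspension does not tell us whether their join has zero Krengel entropy. We return to this in Section~\ref{sec:discussion}.
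\end{ex}

Our main result shows that the interleaving never contributes entropy.

\begin{thm}[Main result]\label{thm:main}
Let $(X,\B,\mu,T)$ be a system and $(\F_i)_{i\in I}$ a nonempty family of factors. Then
\begin{equation}\label{eq:subadd}
\Kr\Big(T,\bigvee_{i\in I}\F_i\Big)\leq\sum_{i\in I}\Kr(T,\F_i).
\end{equation}
In particular, every system with a factor of zero Krengel entropy has a Pinsker factor.
\end{thm}

The other half of Theorem~\ref{thm:known} does not extend. Given an automorphism $S$ of a probability space $(Y,\nu)$ and a measurable function $r:Y\to\N$, the \textit{tower} over $S$ with height $r$ is the map
\[ T(y,j):=\begin{cases}(y,j+1)&\text{if }j+1<r(y),\\(Sy,0)&\text{if }j+1=r(y)\end{cases} \]
on $X:=\{(y,j)\mid 0\leq j<r(y)\}$. It preserves the product $\mu$ of $\nu$ and counting measure. It is conservative, and it is ergodic if $S$ is.

\begin{thm}\label{thm:parry}
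Let $S$ be an ergodic aperiodic automorphism of a standard probability space $(Y,\nu)$, and let $\psi:\N\to[0,\infty)$ be nondecreasing with $\psi(n)/\log n\to0$. Then there is a function $r:Y\to\N$ with
\[ \int r\,d\nu=\infty\qquad\text{and}\qquad\int\psi\circ r\,d\nu<\infty \]
whose tower has the following property: for every set $E$ with $0<\mu(E)<\infty$, the sets $T^{-n}E$, $n\geq0$, generate $\B$. Consequently, $\B$ is the only factor of $T$, and
\[ \Pa(T)=0,\qquad \Kr(T)=h(S). \]
\end{thm}

Taking a Bernoulli shift for $S$ gives $\Pa(T)\neq\Kr(T)$.

The proof of Theorem~\ref{thm:main} has the same three steps as the proof in \cite{GK}. The objects being ordered and the counting argument are different, since we order visiting times instead of points of an interval. For Theorem~\ref{thm:parry} we use the same Rokhlin towers to build eigenfunctions. Choosing heights in order to force a prescribed structure is a known technique \cite{AOW,Meyerovitch}. Infinite systems generated by eigenfunctions were studied by Aaronson and Nadkarni \cite{AN}, and examples of that kind without proper factors are used in \cite{PR}.

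\section{Proofs}

\paragraph*{Rough outline of the proofs}
In Subsection~\ref{sec:bounds}, we estimate how $e(A,\xi)$ changes when $A$ is changed. In Subsection~\ref{sec:monotone}, we cut the visits of an orbit to each of two sets into blocks of at most $d$ visits. The shape of a block is known to the factor it comes from. The time lag between two blocks from different factors may have infinite entropy, but only $O(d^2)$ orders of their visits are possible. So interleaving costs $O(\log d)$ per block. In Subsection~\ref{sec:rokhlin}, Rokhlin towers provide blocks whose starting points have measure $O(1/d)$, and Theorem~\ref{thm:main} follows. In Subsection~\ref{sec:eigen}, we store the name of each block in the long time lags between blocks, which proves Theorem~\ref{thm:parry}.

\subsection{Upper bounds for entropy differences}\label{sec:bounds}

We use the following standard properties of labelled sets $(A,\xi)$ and $(A,\eta)$:
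\begin{align}
e(A,(\xi,\eta))&\leq e(A,\xi)+e(A,\eta),\label{eq:E1}\\
e(A,\xi)&\leq e(A,\eta)+\mu(A)H_A(\xi\mid\eta),\label{eq:E2}\\
e(A,\xi)&\leq e(A,\eta)\quad\text{if $\xi$ is a function of }(\eta\circ T_A^n)_{n\in\Z}.\label{eq:E3}
\end{align}
We also need Abramov's formula \cite{Abramov,Krengel}, which does not require ergodicity. If $\mu(C)<\infty$, if $\G$ is a $T_C$-invariant $\sigma$-algebra on $C$, and if $A\in\G$ meets almost every $T_C$-orbit, then
\begin{equation}\label{eq:abramov}
\mu(A)\,h(T_A,\G\cap A)=\mu(C)\,h(T_C,\G).
\end{equation}
For a labelled set $(A,\xi)$, let $\bar\xi$ be the extension of $\xi$ that takes a new value $*$ outside $A$.

\begin{lem}\label{lem:change}
Let $A\subseteq C$ be sets of finite positive measure.
\begin{enumerate}
\item[(i)] For every labelled set $(A,\xi)$,
\[ e(A,\xi)\leq e(C,\bar\xi)\leq e(A,\xi)+\mu(C)H_C(1_A). \]
\item[(ii)] Suppose that $A$ meets almost every $T_C$-orbit and that the return time $\rho$ of $T_C$ to $A$ is bounded. Given a labelled set $(C,\zeta)$, put
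\[ W(x):=\big(\zeta(x),\zeta(T_Cx),\ldots,\zeta(T_C^{\rho(x)-1}x)\big),\qquad x\in A. \]
Then $e(C,\zeta)\leq e(A,W)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $e(C,1_A)\leq\mu(C)H_C(1_A)$, it is enough to show
\[ e(A,\xi)\leq e(C,\bar\xi)\leq e(A,\xi)+e(C,1_A). \]
The entropy rate is affine in the measure, so $e$ is additive over a splitting of $C$ into two $T_C$-invariant sets. The orbits that miss $A$ contribute nothing, because $\bar\xi$ and $1_A$ are constant on them. Thus we may assume that $A$ meets almost every orbit.

Let $\G\subseteq\mathcal H$ be the $T_C$-invariant $\sigma$-algebras generated by $1_A$ and by $\bar\xi$. At a point of $A$, knowing the sequence $(\bar\xi\circ T_C^n)_{n\in\Z}$ is equivalent to knowing both $(1_A\circ T_C^n)_{n\in\Z}$ and $(\xi\circ T_A^n)_{n\in\Z}$. Hence
\[ h(T_A,\xi)\leq h(T_A,\mathcal H\cap A)\leq h(T_A,\xi)+h(T_A,\G\cap A). \]
Multiply by $\mu(A)$ and apply \eqref{eq:abramov} to $\mathcal H$ and to $\G$.

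(ii) Let $\mathcal H$ be the $T_C$-invariant $\sigma$-algebra generated by $(\zeta,1_A)$. Then $\mathcal H\cap A$ is generated by $(W\circ T_A^n)_{n\in\Z}$. By \eqref{eq:abramov}, we get $e(A,W)=e(C,(\zeta,1_A))\geq e(C,\zeta)$.
\end{proof}

It follows that the Krengel entropy can be computed on a dense ring of sets.

\begin{lem}\label{lem:approx}
Let $\F$ be a factor. Let $\mathcal R$ be a ring of sets of finite measure that generates $\F$ and contains a countable cover of $X$. Then $\Kr(T,\F)$ is the supremum of $e(A,\xi)$ over the labelled sets whose level sets all belong to $\mathcal R$.
\end{lem}

\begin{proof}
Every set of finite measure in $\F$ can be approximated in measure by sets of $\mathcal R$. Given an $\F$-measurable labelled set $(A,\xi)$, we can therefore find labelled sets $(A_n,\xi_n)$, over the same alphabet and with level sets in $\mathcal R$, such that $\mu(\bar\xi\neq\bar\xi_n)\to0$. Put $C_n:=A\cup A_n$. Lemma~\ref{lem:change}(i) and \eqref{eq:E2} give
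\[ e(A,\xi)\leq e(C_n,\bar\xi)\leq e(A_n,\xi_n)+\mu(C_n)\big[H_{C_n}(1_{A_n})+H_{C_n}(\bar\xi\mid\bar\xi_n)\big]. \]
Both $\mu(C_n)$ and $\mu(A_n)$ tend to $\mu(A)$. So the first entropy in the bracket tends to zero, and the second does by Fano's inequality.
\end{proof}

\subsection{Using monotonicity}\label{sec:monotone}

A \textit{shape} is a finite, possibly empty, set of integers with a label attached to each element. Given shapes $U,V$ and $t\in\Z$, we form the \textit{merged word} $w(U,V,t)$ as follows. Go through $U\cup(V+t)$ in increasing order. For each element, write down the pair consisting of its label in $U$ and its label in $V+t$, with $*$ in place of a missing label. This word retains the order of the elements and forgets the distances between them. By a \textit{subword} we mean a nonempty string of consecutive letters.

\begin{lem}\label{lem:count}
Let $U$ and $V$ be shapes with at most $d\geq1$ elements each. Then the words $w(U,V,t)$, $t\in\Z$, have at most $12d^4$ different subwords altogether.
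\end{lem}

\begin{proof}
The merged word is determined by the pairwise comparisons of $u$ with $v+t$ for $u\in U$ and $v\in V$. Each comparison is monotone in $t$ and changes only at $t=u-v$. These at most $d^2$ values cut the real line into at most $2d^2+1$ points and open intervals, and the merged word is constant on each of them. A merged word has length at most $2d$, hence at most $4d^2$ subwords. Finally, $4d^2(2d^2+1)\leq12d^4$.
\end{proof}

To apply this count, we divide the visits to a labelled set into blocks.

\begin{defi}[$d$-base]
Let $(A,\xi)$ be a labelled set and $d\in\N$. For a set $A'\subseteq A$ and $x\in A'$, let $\sigma(x)$ be the shape
\[ \{u\mid 0\leq u<r_{A'}(x),\ T^ux\in A\}, \]
in which $u$ carries the label $\xi(T^ux)$. We call $A'$ a \textit{$d$-base} of $(A,\xi)$ with \textit{shape function} $\sigma$ if $A=\bigcup_{j=0}^{d-1}T_A^jA'$ and $\sigma$ takes only finitely many values.
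\end{defi}

For a $d$-base, the return time of $T_A$ to $A'$ is at most $d$. So each $\sigma(x)$ has at most $d$ elements.

\begin{lem}\label{lem:merge}
Let $(A,\xi)$ and $(B,\eta)$ be labelled sets with $d$-bases $A'$, $B'$ and shape functions $\sigma$, $\tau$. Then
\[ e\big(A\cup B,(\bar\xi,\bar\eta)\big)\leq e(A',\sigma)+e(B',\tau)+\mu(A'\cup B')\log(48d^4). \]
\end{lem}

\begin{proof}
Put $C:=A\cup B$, $C':=A'\cup B'$ and $\zeta:=(\bar\xi,\bar\eta)$. For $x\in C'$, let $W(x)$ be the word of the values of $\zeta$ at the visits to $C$ during the time interval $[0,r_{C'}(x))$.

Let $a=a(x)\geq0$ be minimal with $T^{-a}x\in A'$, and put $U(x):=\sigma(T^{-a}x)$. If there is no such $a$, then by conservativity the orbit almost surely misses $A'$, and hence $A$, altogether. In that case put $a:=0$ and $U(x):=\emptyset$. Define $b$ and $V(x)$ in the same way from $B'$ and $\tau$.

There is no visit to $A'$ strictly between the times $-a$ and $r_{C'}(x)$. So the labelled visits to $A$ during $[0,r_{C'}(x))$ are exactly the elements of $U(x)-a$ in this interval. The same holds for $B$ and $V(x)-b$. Therefore $W(x)$ is a subword of $w(U(x),V(x),a-b)$. In particular, its length is at most $2d$, and Lemma~\ref{lem:count} gives
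\[ H_{C'}\big(W\mid(U,V)\big)\leq\log(12d^4). \]
The set $C'$ meets almost every $T_C$-orbit. So Lemma~\ref{lem:change}(ii) and \eqref{eq:E2} yield
\begin{equation}\label{eq:merge}
e(C,\zeta)\leq e(C',W)\leq e\big(C',(U,V)\big)+\mu(C')\log(12d^4).
\end{equation}

The shape $U(x)$ is the first entry different from $*$ in the sequence $(\bar\sigma(T_{C'}^{-n}x))_{n\geq0}$, and it is empty if there is no such entry. By \eqref{eq:E3} and Lemma~\ref{lem:change}(i),
\[ e(C',U)\leq e(C',\bar\sigma)\leq e(A',\sigma)+\mu(C')\log2. \]
Likewise, $e(C',V)\leq e(B',\tau)+\mu(C')\log2$. Inserting these two bounds into \eqref{eq:merge} by means of \eqref{eq:E1} completes the proof.
\end{proof}

Note that the lag $a-b$ is never encoded. This is why no assumption on the return times is needed.

\subsection{Rokhlin towers}\label{sec:rokhlin}

It remains to find $d$-bases of small measure inside a given factor.

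\begin{lem}\label{lem:rokhlin}
Let $R$ be an aperiodic automorphism of a standard finite measure space $(A,\mu)$ and $d\in\N$. Then there is a set $B\subseteq A$ with $A=\bigcup_{j=0}^{d-1}R^jB$ and $\mu(B)\leq2\mu(A)/d$.
\end{lem}

\begin{proof}
Rokhlin's lemma provides a set $B^\circ$ such that $B^\circ,RB^\circ,\ldots,R^{d-1}B^\circ$ are disjoint and cover $A$ up to a set $N$ with $\mu(N)\leq\mu(A)/d$. Take $B:=B^\circ\cup N$.
\end{proof}

\begin{lem}\label{lem:base}
Let $\F$ be a factor of a system, $(A,\xi)$ an $\F$-measurable labelled set and $d\in\N$. Then $(A,\xi)$ has a $d$-base $A'\in\F$ with $\mu(A')\leq3\mu(A)/d$. Its shape function satisfies $e(A',\sigma)\leq\Kr(T,\F)$.
\end{lem}

\begin{proof}
By Remark 1, Lemma~\ref{lem:rokhlin} applies to $T_A$ in a standard realization of $\F$. Let $B\in\F$ be the resulting set. Choose $s\in\N$ so large that $G:=\{x\in A\mid r_A(x)>s\}$ has measure at most $\mu(A)/d$, and put $A':=B\cup T_AG$.

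Then $A'\in\F$, $A=\bigcup_{j=0}^{d-1}T_A^jA'$ and $\mu(A')\leq3\mu(A)/d$. Any visit to $A$ that follows a gap longer than $s$ is a visit to $A'$. So successive elements of $\sigma(x)$ differ by at most $s$, and $\sigma(x)\subseteq[0,ds]$. Hence $\sigma$ takes finitely many values. Since $(A',\sigma)$ is an $\F$-measurable labelled set, the last claim holds by the definition of $\Kr(T,\F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with two factors. Let $(A,\xi)$ be an $\F_1$-measurable and $(B,\eta)$ an $\F_2$-measurable labelled set. Lemmas~\ref{lem:merge} and \ref{lem:base} give
\[ e\big(A\cup B,(\bar\xi,\bar\eta)\big)\leq\Kr(T,\F_1)+\Kr(T,\F_2)+3\big(\mu(A)+\mu(B)\big)\frac{\log(48d^4)}{d} \]
for every $d\in\N$. Letting $d\to\infty$, we obtain
\begin{equation}\label{eq:two}
e\big(A\cup B,(\bar\xi,\bar\eta)\big)\leq\Kr(T,\F_1)+\Kr(T,\F_2).
\end{equation}

Let $\mathcal R$ be the ring generated by the sets of finite measure in $\F_1\cup\F_2$, and let $(D,\chi)$ be a labelled set with level sets in $\mathcal R$. These level sets lie in the ring generated by finitely many sets $A_1,\ldots,A_p\in\F_1$ and $B_1,\ldots,B_q\in\F_2$ of finite positive measure, where we may assume $p,q\geq1$. Put
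\[ A:=\bigcup_{i}A_i,\quad\xi:=(1_{A_1},\ldots,1_{A_p}),\qquad B:=\bigcup_jB_j,\quad\eta:=(1_{B_1},\ldots,1_{B_q}). \]
Then $D\subseteq A\cup B$, and $\bar\chi$ is a function of $(\bar\xi,\bar\eta)$. By Lemma~\ref{lem:change}(i) and \eqref{eq:E3}, $e(D,\chi)$ is at most the left side of \eqref{eq:two}. Lemma~\ref{lem:approx} now gives \eqref{eq:subadd} for two factors.

Finite families follow by induction. For an arbitrary family, apply Lemma~\ref{lem:approx} to the ring of all sets of finite measure that belong to the join of finitely many of the $\F_i$.

Finally, suppose that there is a factor of zero Krengel entropy. By \eqref{eq:subadd}, the join of all such factors has zero Krengel entropy, so it is a Pinsker factor.
\end{proof}

\subsection{Eigenfunctions}\label{sec:eigen}

We turn to Theorem~\ref{thm:parry}. An eigenfunction that is almost constant on a set $E$ can be read off from the times of the future visits to $E$:

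\begin{lem}\label{lem:hopf}
Let $(X,\B,\mu,T)$ be an ergodic system. Let $\phi_k$, $k\in\N$, be functions of modulus one with $\phi_k\circ T=\lambda_k\phi_k$ for constants $\lambda_k$, and suppose that $\phi_k\to1$ almost everywhere. If $0<\mu(E)<\infty$, then all but finitely many $\phi_k$ are measurable with respect to the $\sigma$-algebra generated by $T^{-n}E$, $n\geq0$.
\end{lem}

\begin{proof}
Hopf's ratio ergodic theorem (see \cite{Aaronson}), applied to $1_E\phi_k$ and $1_E$, gives
\[ \phi_k(x)\cdot\lim_{N\to\infty}\frac{\sum_{n=0}^{N-1}\lambda_k^n\,1_E(T^nx)}{\sum_{n=0}^{N-1}1_E(T^nx)}=\frac1{\mu(E)}\int_E\phi_k\,d\mu \]
for almost every $x$. By dominated convergence, the constant on the right tends to $1$ as $k\to\infty$. Whenever it is nonzero, the equation expresses $\phi_k$ as a function of $(1_E\circ T^n)_{n\geq0}$.
\end{proof}

So we need a tower with enough eigenfunctions of this kind.

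\begin{lem}\label{lem:tower}
For $S$ and $\psi$ as in Theorem~\ref{thm:parry}, there is a function $r:Y\to\N$ with $\int\psi\circ r\,d\nu<\infty$ whose tower carries measurable functions $\phi_k$ of modulus one such that, outside an invariant null set,
\begin{enumerate}
\item[(i)] $\phi_k\circ T=\lambda_k\phi_k$ with constants $\lambda_k\neq1$,
\item[(ii)] $\phi_k\to1$ pointwise,
\item[(iii)] for every $K$, the functions $\phi_k$, $k\geq K$, separate points.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an increasing sequence of finite partitions $\mathcal P_k$ that separates the points of $Y$. We construct decreasing sets $B_k\subseteq Y$, distinct primes $q_k$ and functions $a_k:Y\to\{0,1,2,\ldots\}$ with
\begin{equation}\label{eq:congruence}
a_k(Sy)-a_k(y)\equiv r(y)\pmod{q_k}.
\end{equation}
Put $B_0:=Y$, $L_0:=1$, $Q_0:=1$ and $Q_k:=q_1\cdots q_k$. At the start of stage $k\geq1$, all objects with smaller index are given, the return time of $S$ to $B_{k-1}$ is at most $L_{k-1}$, and $r(y)\leq Q_{k-1}$ is defined whenever $Sy\notin B_{k-1}$. Stage $k$ has three steps.

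\textit{Step 1: the constants.} For an integer $d_k\geq k$, put
\[ L_k:=d_kL_{k-1},\qquad M_k:=L_kQ_{k-1}+k,\qquad N_k:=L_k\,(\#\mathcal P_k\cdot Q_{k-1})^{L_k}. \]
Let $q_k$ be the least prime larger than $kM_kN_k$. It exceeds $Q_{k-1}$, so it differs from the earlier primes. By Bertrand's postulate, $q_k\leq2kM_kN_k$. Thus $\log Q_k=O(d_k)$ as $d_k\to\infty$, with the earlier stages fixed. Since $\psi(n)=o(\log n)$, we can choose $d_k$ so large that
\begin{equation}\label{eq:psi}
\psi(Q_k)\leq2^{-k}d_k.
\end{equation}

\textit{Step 2: the heights.} Apply Lemma~\ref{lem:rokhlin} with $d=d_k$ to the return map of $S$ to $B_{k-1}$. This gives a set $B_k\subseteq B_{k-1}$ with $0<\nu(B_k)\leq2/d_k$ whose return time under $S$ is at most $L_k$. If $Sy\in B_{k-1}\setminus B_k$, use the Chinese remainder theorem to define $r(y)\in\{1,\ldots,Q_{k-1}\}$ by
\[ r(y)\equiv a_l(Sy)-a_l(y)\pmod{q_l}\qquad\text{for }1\leq l<k. \]
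Now $r(y)\leq Q_{k-1}$ is defined whenever $Sy\notin B_k$.

\textit{Step 3: the function $a_k$.} Let $b\in B_k$ have return time $\ell\leq L_k$. The \textit{name} of $b$ is the list of the atoms of $\mathcal P_k$ containing $b,Sb,\ldots,S^{\ell-1}b$, together with the numbers $r(b),\ldots,r(S^{\ell-2}b)$. These numbers are already defined. There are at most $N_k$ names, and we number them injectively by $c_k(b)\in\{0,\ldots,N_k-1\}$. Almost every $y$ can be written uniquely as $y=S^mb$ with $b\in B_k$ and $0\leq m<\ell$. Put
\[ p_k(y):=\sum_{n=0}^{m-1}r(S^nb),\qquad a_k(y):=M_k\,c_k(b)+p_k(y). \]
This ends stage $k$.

Since $\nu(B_k)\to0$, all functions are defined outside an invariant null set, which we discard. If $Sy\notin B_k$, then \eqref{eq:congruence} holds as an equality by Step 3. If $Sy\in B_k$, then $r(y)$ is defined at a later stage, and \eqref{eq:congruence} holds by Step 2. Moreover, $r(y)\leq Q_k$ if $Sy\in B_k\setminus B_{k+1}$. So \eqref{eq:psi} gives
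\[ \int\psi\circ r\,d\nu\leq\psi(1)+\sum_{k\geq1}\frac{2}{d_k}\,\psi(Q_k)<\infty. \]

On the tower, define
\[ \phi_k(y,j):=\exp\Big(2\pi\mathrm i\,\frac{a_k(y)+j}{q_k}\Big). \]
By \eqref{eq:congruence}, statement (i) holds with $\lambda_k=\exp(2\pi\mathrm i/q_k)$. Since $p_k\leq(L_k-1)Q_{k-1}$, for $k\geq j$ we have
\begin{equation}\label{eq:small}
0\leq p_k(y)+j<M_k\qquad\text{and}\qquad0\leq a_k(y)+j<M_kN_k<q_k/k.
\end{equation}
This proves (ii).

For (iii), suppose that $\phi_k(y,j)=\phi_k(y',j')$ with $k\geq\max\{j,j'\}$. Write $y=S^mb$ and $y'=S^{m'}b'$ as in Step 3. By \eqref{eq:small}, the integers $a_k(y)+j$ and $a_k(y')+j'$ are equal. Division with remainder by $M_k$ shows that $b$ and $b'$ have the same name and that
\[ p_k(y)+j=p_k(y')+j'. \]
If $m<m'$, equality of the names would give $p_k(y')\geq p_k(y)+r(y)>p_k(y)+j$, a contradiction. By symmetry, $m=m'$. Hence $j=j'$, and $y$ and $y'$ lie in the same atom of $\mathcal P_k$. If this happens for all large $k$, then $(y,j)=(y',j')$.
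\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parry}]
Take the tower from Lemma~\ref{lem:tower}. If $\mu(X)$ were finite, (i) would give $\int\phi_k\,d\mu=0$ for all $k$, while (ii) would give $\int\phi_k\,d\mu\to\mu(X)$. So $\mu(X)=\int r\,d\nu=\infty$, and $T$ is an ergodic system. Its return map to $Y\times\{0\}$ is $S$, so $\Kr(T)=h(S)$.

Let $0<\mu(E)<\infty$. By Lemma~\ref{lem:hopf}, there is a $K$ such that all $\phi_k$ with $k\geq K$ are measurable with respect to the $\sigma$-algebra generated by $T^{-n}E$, $n\geq0$. These functions separate the points of a standard space, so they generate $\B$.

A $\sigma$-finite $\sigma$-algebra $\C$ with $T^{-1}\C\subseteq\C$ contains such a set $E$ together with all its preimages. Hence $\C=\B=T^{-1}\C$. Therefore $\B$ is the only factor, and $\Pa(T)=0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Continuing Example~\ref{ex:JR}}
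By Remark 2 and Theorem~\ref{thm:main}, every joining of two copies of $T_0$ has zero Krengel entropy. The same is true for joinings of countably many systems of zero Krengel entropy. This allows us to use an averaging argument known from the probability-preserving case \cite{GTW,LPT}, and to obtain an analogue of Pinsker's disjointness theorem.

\begin{cor}\label{cor:disjoint}
Let a system have a Pinsker factor $\Pi$, and let $\G$ be any factor. Then $\G\cap\Pi$ is a factor, and $\mathbb E(f\mid\G)=\mathbb E(f\mid\G\cap\Pi)$ for all $f\in L^2(\Pi)$. In particular, a system of zero Krengel entropy and a system whose factors all have positive Krengel entropy are never factors of a common system.
\end{cor}

\begin{proof}
Form the relatively independent joining of countably many copies of $X$ over $\G$. It is a system by Remark 2. The copies $\Pi_i$ of $\Pi$ have zero Krengel entropy, and so does their join by Theorem~\ref{thm:main}.

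Let $f\in L^2(\Pi)$ have copies $f_i$, and put $g:=\mathbb E(f\mid\G)$. The functions $f_i-g$ are orthogonal and have equal norms. Hence $\frac1n\sum_{i=1}^nf_i\to g$ in $L^2$, and $g$ is measurable with respect to $\bigvee_i\Pi_i$.

Let $\G_0\subseteq\G$ be the $\sigma$-algebra generated by all these functions $g$. It is invariant. It is also $\sigma$-finite, because a strictly positive $f$ gives a strictly positive $g\in L^2$. So $\G_0$ is a factor of zero Krengel entropy, and $\G_0\subseteq\G\cap\Pi$. This proves the first two claims. The last one follows because a common extension would have a Pinsker factor by Theorem~\ref{thm:main}, so that each of its factors would contain a factor of zero Krengel entropy.
\end{proof}

\paragraph{Possible values of the two entropies}
Parry's inequality is the only relation between the two entropies.

\begin{cor}\label{cor:values}
For all $0\leq\alpha\leq\beta\leq\infty$, there is an ergodic system with Parry entropy $\alpha$ and Krengel entropy $\beta$.
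\end{cor}

\begin{proof}
Choose $S$ with $h(S)+\alpha=\beta$, and let $r$ and $(X,\B,\mu,T)$ be given by Lemma~\ref{lem:tower}. Let $R$ be the left shift of independent, identically distributed variables $(\omega_n)_{n\in\Z}$ with countably many values and $H(\omega_0)=\alpha$. Let $\widetilde T$ be the tower with the same height $r$ over $\widetilde S:=S\times R$. It is an ergodic system, it has $\B$ as a factor, and $\Kr(\widetilde T)=\beta$.

Let $\C$ be $\sigma$-finite with $\widetilde T^{-1}\C\subseteq\C$. Lemma~\ref{lem:hopf}, applied to $\widetilde T$, shows that $\B\subseteq\C$, and hence $\B\subseteq\widetilde T^{-j}\C$ for all $j\geq0$. Let $\D$ be the trace of $\C$ on the base. It contains the $\widetilde S$-invariant $\sigma$-algebra $\mathcal Y$ of the coordinate $y$.

Let $Y_n$ be the part of the base where $r=n$. The traces of $\widetilde T^{-n}\C$ and $\widetilde S^{-1}\D$ on $Y_n$ agree, so $\widetilde S^{-1}\D\subseteq\D$. The sets $\widetilde T^jY_n$, $0\leq j<n$, belong to $\B$ and partition the tower. Moving each of them to the base and using the chain rule, we get
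\begin{align*}
H(\C\mid\widetilde T^{-1}\C)&=\sum_n\nu(r=n)\sum_{j=0}^{n-1}H_{Y_n}(\widetilde T^{-j}\C\mid\widetilde T^{-j-1}\C)\\
&=\sum_n\nu(r=n)\,H_{Y_n}(\C\mid\widetilde T^{-n}\C)=H(\D\mid\widetilde S^{-1}\D).
\end{align*}
For each finite partition $\mathcal P\subseteq\D$,
\[ H(\mathcal P\mid\widetilde S^{-1}\D)\leq H\Big(\mathcal P\;\Big|\;\mathcal Y\vee\bigvee_{n\geq1}\widetilde S^{-n}\mathcal P\Big)\leq h(\widetilde S\mid\mathcal Y)=\alpha. \]
Hence $\Pa(\widetilde T)\leq\alpha$. Equality is attained when $\C$ is generated by $\B$ and the variables $\omega_n$, $n\geq0$, since then $H(\D\mid\widetilde S^{-1}\D)=H(\omega_0)$.
\end{proof}

\paragraph{The condition on return times}
If $\int_A\log r_A\,d\mu<\infty$ for some set $A$ of finite positive measure in an ergodic system, then the system is quasi-finite \cite{AP}, and so $\Pa(T)=\Kr(T)$. Theorem~\ref{thm:parry} shows that the logarithm cannot be replaced here by any nondecreasing function of smaller order.

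For $h(S)>0$, the same examples have no factor of zero entropy, and yet they have no $\sigma$-finite $\sigma$-algebra with $T^{-1}\C\subsetneq\C$. Thus the theorem of Rokhlin and Sinai, which derives the K-property from completely positive entropy, fails for infinite measures. The existence of the Pinsker factor and its disjointness property remain valid. Our arguments do not decide whether the Poisson entropy always dominates the Krengel entropy, which is also asked in \cite{JR}.

\end{document}
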